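\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\En}{\mathcal E}

\begin{document}

\title[Local equilibrium from two dual particles]{Local equilibrium in
inhomogeneous heat transport from two dual particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N\'andori's local equilibrium theorems for the
Kipnis--Marchioro--Presutti model with site dependent degrees of freedom and
interaction rates. Subtracting a multiple of the equilibrium process turns
local equilibrium into a second moment estimate. One inequality, valid in every
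dimension and every bounded environment, reduces that estimate to the mean
temperature. It covers both the hydrodynamic limit and the steady state.
\end{abstract}
\maketitle

\section{Introduction}

A system driven by heat baths is in local equilibrium if, near each macroscopic
point, it looks like an equilibrium system at the temperature of that point.
Kipnis, Marchioro and Presutti \cite{KMP} proved this property for a stochastic
chain by expressing all moments of the energies through a dual particle system.
N\'andori \cite{N} let the degrees of freedom and the interaction rates vary in
space. His three theorems treat the hydrodynamic limit in dimension $d\ge2$,
with smooth rates or with a flat interface, and the steady state of a chain with
arbitrary bounded inhomogeneity. Building on \cite{RY,LNY}, he shows that any
number of dual particles become asymptotically independent. This takes separate
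arguments for $d=1$, $d=2$ and $d\ge3$.

Here we prove all three theorems from one inequality,
Proposition~\ref{prop:key}. Only two dual particles appear, and we never
estimate how often they meet. No invariance principle is needed, and interfaces
require no separate treatment. We assume no result of \cite{N}.

Several ingredients come from earlier work. The closest is that of De Masi,
Ferrari and Gabrielli \cite{DFG}, who run the model and its equilibrium version
with the same noise. They show that the ratio of the two is an autonomous
``hidden temperature'' process and bound its stationary covariances on the
homogeneous chain; see \cite{GRT} for extensions. We borrow their coupling but
take a difference in place of the ratio. The fact that covariances solve a two
particle heat equation with a squared gradient as source goes back to Spohn
\cite{S}; see \cite{FRS} for inhomogeneous systems. Nash's heat kernel method
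\cite{Nash,CKS} has been applied to interacting and dual particles in
\cite{La,QS}. A weak form of local equilibrium for exclusion and inclusion
processes in Lipschitz domains is proved by duality in \cite{DPS}. What we add
is the way these tools are combined.

\subsection{Informal description}

Let $\xi$ be the energy process and $\gamma$ the equilibrium process at
temperature $1$, driven by the same noise. The coordinates of $\gamma$ are
independent Gamma variables at all times. Local equilibrium at temperature
$\theta$ therefore follows once $\eta=\xi-\theta\gamma$ is small in $L^2$ at
each site under observation.

The dynamics is linear, so $\eta$ obeys the same rules as $\xi$, and its second
moments are computed with two dual particles. In a system of size $L$ there are
about $L^{2d}$ pairs of sites. Covariance is created only along edges, so the
sum of its absolute values over all pairs stays $o(L^{2d})$. On the diffusive
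time scale the two particles spread over about $L^{2d}$ positions. Hence the
covariance they see is negligible, and only the mean of $\eta$ remains.

\subsection{Random walks and the Nash inequality}

The spreading is a standard estimate \cite{Nash,CKS}, whose proof we recall.
Norms $\|\cdot\|_p$ of lattice functions refer to the counting measure.

\begin{lemma}\label{lem:nash}
Let $V\subset\Z^n$ have at most $KL^n$ points. Let $P_t$ be the transition
matrix of a continuous time chain on $V$ with killing, whose jump rates are
reversible for weights $\pi(z)\in[1/K,K]$. Assume that for every $z\in V$ and
every lattice neighbor $z'$ of $z$, the rate of the jump $z\to z'$ (if
$z'\in V$) or the killing rate at $z$ (if $z'\notin V$) is at least $1/K$. Then,
with $C,c>0$ depending only on $n$ and $K$,
\begin{equation}\label{eq:nash}
P_t(z,z')\le Ct^{-n/2},\qquad
\|P_tg\|_p\le Ce^{-ct/L^2}\|g\|_p\quad(p=1,\infty).
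\end{equation}
\end{lemma}

\begin{proof}
Extend $g:V\to\R$ by zero. By assumption, the Dirichlet form $\mathcal Q(g)$ of
the chain is at least $c\sum(g(z)-g(z'))^2$, summed over the edges of $\Z^n$.
Splitting the Plancherel integral at frequency $\rho>0$ gives
\[
\|g\|_2^2\le C\rho^n\|g\|_1^2+C\rho^{-2}\mathcal Q(g).
\]
Choose $\rho$ so that the first term on the right is $\frac12\|g\|_2^2$. We get
$\|g\|_2^{2+4/n}\le C\mathcal Q(g)\|g\|_1^{4/n}$.

Take $g=P_t1_z$, for which $\|g\|_1\le C$ by reversibility. Then
$h(t)=\langle g,g\rangle_\pi$ satisfies $h'=-2\mathcal Q(g)\le-ch^{1+2/n}$, so
$h(t)\le Ct^{-n/2}$. The first bound follows from
$\pi(z)P_{2t}(z,z')=\langle P_t1_z,P_t1_{z'}\rangle_\pi$ and Cauchy--Schwarz.
Summing it over $z'$, we see that the chain survives until time $t$ with
probability at most $C(L^2/t)^{n/2}$. This is at most $1/2$ when $t$ is a large
multiple of $L^2$. The Markov property now gives the case $p=\infty$, and
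reversibility gives $p=1$.
\end{proof}

\subsection{Organization}
Sections \ref{sec:model} and \ref{sec:dual} introduce the model and the dual
particles. The results are stated in Section~\ref{sec:results}.
Section~\ref{sec:hydro} derives the hydrodynamic theorem from
Proposition~\ref{prop:key}, which is proved in Section~\ref{sec:key}.
Section~\ref{sec:ness} deals with the steady state.

\section{The model}\label{sec:model}

Let $\D\subset\R^d$ be a bounded domain whose boundary is piecewise
$\mathcal C^2$ without cusps or, more generally, Lipschitz. We use only two
standard consequences of this: $\partial\D$ has measure zero, and a function in
$H^1(\R^d)$ that vanishes a.e.\ outside $\D$ belongs to $H^1_0(\D)$
\cite[Theorem~5.29]{AF}. The \emph{sites} are the points of
$\D_L=L\D\cap\Z^d$. (Nothing changes if the lattice points of $L\partial\D$ are
added.) The \emph{bath} $\B_L$ consists of the other lattice points adjacent to
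$\D_L$. Its temperature at $w$ is $T(w/L)$, where
$T:\R^d\setminus\D\to[0,\infty)$ is continuous. A lattice edge is
\emph{interior} if it joins two sites, and a \emph{boundary edge} if it joins a
site to the bath.

Site $v$ has $\omega_v\in\{1,2,\dots\}$ degrees of freedom, and we put
$a_v=\omega_v/2$. Edge $e$ has a rate $r_e$. We assume throughout that
$\omega_v\le\Lambda$ and $1/\Lambda\le r_e\le\Lambda$, with $\Lambda$
independent of $L$. Positive constants $C,c$ never depend on $L$. We write
$\Gamma(a,\theta)$ for the Gamma law with shape $a$ and scale $\theta$, with
$\Gamma(a,0)=\delta_0$.

The energies $\xi(t)=(\xi_v(t))_{v\in\D_L}$ evolve as follows. Each edge $e$
carries an independent Poisson clock of rate $r_e$, and each ring comes with an
independent mark.
\begin{itemize}
\item If $e=\{v,w\}$ is interior, the mark is $(p_v,p_w)$, where
$p_v\sim\mathrm{Beta}(a_v,a_w)$ and $p_w=1-p_v$. The two energies become
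$p_v(\xi_v+\xi_w)$ and $p_w(\xi_v+\xi_w)$.
\item If $e=\{v,w\}$ with $w\in\B_L$, the mark is $G\sim\Gamma(a_v,1)$, and
$\xi_v$ becomes $T(w/L)\,G$.
\end{itemize}
These rules also make sense for initial data and bath temperatures of either
sign, in which case we speak of a \emph{signed process}. Given the clocks and
marks, $\xi(t)$ is a linear function of $(\xi(0),T)$ with nonnegative
coefficients.

Let $\gamma$ be the process with the same clocks and marks, bath temperature
$1$, and initial law $\bigotimes_v\Gamma(a_v,1)$. Every ring preserves this law,
because a $\Gamma(a_v+a_w,1)$ variable split by an independent
$\mathrm{Beta}(a_v,a_w)$ fraction yields independent $\Gamma(a_v,1)$ and
$\Gamma(a_w,1)$ variables. For a constant $\theta\ge0$, linearity shows that
\[
\eta=\xi-\theta\gamma
\]
is a signed process with bath temperature $T-\theta$. By Markov's inequality,
for every $W\subset\D_L$,
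\begin{equation}\label{eq:reduction}
d_{LP}\Big(\mathrm{Law}\,(\xi_v(t))_{v\in W},\
\bigotimes_{v\in W}\Gamma(a_v,\theta)\Big)
\le\Big(\sum_{v\in W}\E\,\eta_v(t)^2\Big)^{1/3},
\end{equation}
where $d_{LP}$ is the L\'evy--Prokhorov distance.

\section{The dual process}\label{sec:dual}

Place $k=1$ or $2$ labelled particles in $\D_L\cup\B_L$. When an interior edge
$e$ rings, each particle in $e$ moves to $v\in e$ with probability $p_v$,
independently given the mark. When a boundary edge rings, the particles at its
inner endpoint move to the bath endpoint and stay there forever. Let $A_k$ be
the generator. We denote the single particle by $X_t$ and the pair by
$(X_t,Y_t)$. By construction, each member of the pair moves as a single
particle.

For $v,w\in\D_L$ put
\[
\pi(v)=a_v,\qquad \pi(v,w)=a_v(a_w+1_{v=w}).
\]
For an interior edge $e$, with $a_e=\sum_{v\in e}a_v$, the Beta moments are
\begin{equation}\label{eq:beta}
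\E p_v=\frac{\pi(v)}{a_e},\qquad
\E p_vp_w=\frac{\pi(v,w)}{a_e(a_e+1)}\qquad(v,w\in e).
\end{equation}
Thus a ring of $e$ resamples the position from $\pi$ conditioned on a block. The
block is $e$ if $k=1$, and is $e\times e$, $e\times\{w\}$ or $\{w\}\times e$
with $w\notin e$ if $k=2$. Hence the jump rates within $\D_L^k$ are reversible
for $\pi$, and each move of one particle across one edge has rate at least $c$.
If we kill the chain when a particle enters the bath, then
\emph{Lemma~\ref{lem:nash} applies with $V=\D_L^k$ and $n=kd$.}

For a signed configuration $\eta$ with bath temperature $T$, define
\[
F(v,\eta)=\begin{cases}\eta_v/\pi(v),&v\in\D_L,\\ T(v/L),&v\in\B_L,\end{cases}
\]
\[
F((v,w),\eta)=\begin{cases}\eta_v\eta_w/\pi(v,w),&v,w\in\D_L,\\
F(v,\eta)F(w,\eta),&\text{otherwise.}\end{cases}
\]
The next lemma is the one and two particle case of the duality in \cite{KMP,N}.

\begin{lemma}\label{lem:dual}
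Let $\eta$ be a signed process with square integrable initial data. Then
$m(t,v)=\E F(v,\eta(t))$ and $q(t,v,w)=\E F((v,w),\eta(t))$ satisfy
\[
\partial_tm=A_1m,\qquad\partial_tq=A_2q.
\]
\end{lemma}

\begin{proof}
Second moments stay finite, since $\sum_v|\eta_v|$ increases only by the amounts
injected by the bath. It suffices to check that a ring of an edge $e$ has the
same mean effect on $F$ whether it acts on $\eta$ or on the particles. Only the
factor of $F$ belonging to particles in $e$ can change.

Let $e$ be interior and put $\eta_e=\sum_{v\in e}\eta_v$. By \eqref{eq:beta},
under either action the mean of the new factor is $\eta_e/a_e$ if $e$ contains
one particle, and $\eta_e^2/(a_e(a_e+1))$ if it contains two.

Let $e=\{v,w\}$ with $w\in\B_L$, and suppose that $j$ particles sit at $v$.
Their factor is $\eta_v^j/\E G^j$. Replacing $\eta_v$ by $T(w/L)G$ gives it mean
$T(w/L)^j$, which is the factor of $j$ particles at $w$.
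\end{proof}

For $v\in\D_L$ we have $a_vA_1m(v)=\sum_{w}c_{vw}(m(w)-m(v))$, where $w$ runs
over the neighbors of $v$ and the conductance of $e=\{v,w\}$ is
\begin{equation}\label{eq:cond}
c_{vw}=r_e\frac{a_va_w}{a_v+a_w}\quad(w\in\D_L),\qquad
c_{vw}=r_ea_v\quad(w\in\B_L).
\end{equation}
Put $\En(m)=\sum_{e=\{v,w\}}c_{vw}(m(w)-m(v))^2$. Since $m$ does not change in
the bath, summation by parts gives
\begin{equation}\label{eq:energy}
\En(m(t))+2\int_0^t\sum_{v\in\D_L}a_v\,(\partial_sm(s,v))^2\,ds=\En(m(0)).
\end{equation}

\section{Local equilibrium}\label{sec:results}

\begin{proposition}\label{prop:inv}
The process $\xi$ has a unique invariant probability measure $\mu^{(L)}$. The
law of $\xi(t)$ converges weakly to $\mu^{(L)}$ from every initial law.
\end{proposition}

\begin{proof}
The process is Feller, since $\xi(t)$ depends continuously on $\xi(0)$. If
$\xi(0)=0$, then $0\le\xi(t)\le C\gamma(t)$, so an invariant measure exists by
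the Krylov--Bogolyubov theorem. Now run two copies $\xi,\xi'$ with the same
noise. Coordinatewise, $|\xi-\xi'|$ is at most the process with initial data
$|\xi(0)-\xi'(0)|$ and bath temperature $0$. Conditionally on the initial data,
Lemma~\ref{lem:dual} and \eqref{eq:nash} give
\begin{equation}\label{eq:forget}
\E|\xi_v(t)-\xi'_v(t)|\le Ce^{-ct/L^2}\max_w\E|\xi_w(0)-\xi'_w(0)|.
\end{equation}
Taking $\xi'$ stationary proves convergence, and hence uniqueness.
\end{proof}

Let $\langle xL\rangle$ be a lattice point nearest to $xL$.

\begin{definition}
A family of laws on $[0,\infty)^{\D_L}$ \emph{approaches local equilibrium at
$x\in\D$ with temperature $\theta$} if, for every finite $S\subset\Z^d$, the
L\'evy--Prokhorov distance between the marginal on $W=\langle xL\rangle+S$ and
$\bigotimes_{v\in W}\Gamma(\omega_v/2,\theta)$ tends to $0$ as $L\to\infty$.
Here $\theta$ may depend on $L$.
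\end{definition}

\subsection{Hydrodynamic limit}

Let $\Sigma\subset\R^d$ be a closed set of measure zero. Let
$\omega:\R^d\to\{1,2,\dots\}$ be locally constant off $\Sigma$, and let
$R:\R^d\to(0,\infty)$ be $\mathcal C^2$ off $\Sigma$. Assume that $\omega$, $R$
and $1/R$ are bounded near $\overline\D$, and that
\begin{equation}\label{eq:env}
\omega_v=\omega(v/L),\qquad
r_{\{v,w\}}=R\Big(\frac{v+w}{2L}\Big)\quad\text{on interior edges.}
\end{equation}
The boundary rates are arbitrary in $[1/\Lambda,\Lambda]$.

Let $f:\R^d\to[0,\infty)$ be a continuous extension of $T$. On the initial law
we assume that $\sup_{L,v}\E\,\xi_v(0)^2<\infty$ and that, as $L\to\infty$, for
every $\rho>0$,
\begin{equation}\label{eq:init}
\max_v|\E\,\xi_v(0)-a_vf(v/L)|\to0,\qquad
\max_{|v-w|\ge\rho L}|\mathrm{Cov}(\xi_v(0),\xi_w(0))|\to0.
\end{equation}
These assumptions follow from the cases $k=1,2$ of the association and uniform
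moment conditions in \cite{N}.

\begin{theorem}\label{thm:hydro}
Let $d\ge2$, $t>0$ and $x\in\D\setminus\Sigma$. Under the above assumptions, the
law of $\xi(tL^2)$ approaches local equilibrium at $x$ with temperature
$u(t,x)$, where $u$ is the solution of
\begin{equation}\label{eq:pde}
\omega\,u_t=\tfrac12\nabla\cdot(\omega R\,\nabla u),\qquad
u(0,\cdot)=f,\qquad u|_{\partial\D}=T.
\end{equation}
\end{theorem}

The equation has its usual weak meaning. For smooth $f$ we require $u(0)=f$,
$u-f\in L^2(0,t;H_0^1(\D))$ and $u_t\in L^2((0,t)\times\D)$ for all $t$, and
\begin{equation}\label{eq:weak}
\iint\Big(\omega\,u_t\,\varphi+\tfrac12\,\omega R\,\nabla u\cdot\nabla\varphi
\Big)=0\qquad\text{for all }\varphi\in\mathcal C_c^\infty((0,\infty)\times\D).
\end{equation}
Testing the difference of two solutions against itself shows uniqueness.
Existence, and the fact that $f\mapsto u$ is a contraction in the supremum norm,
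come out of the proof of Lemma~\ref{lem:mean}. For continuous $f$, the solution
is defined by uniform approximation. Off $\Sigma$ the equation is
$u_t=\frac12\nabla\cdot(R\nabla u)$ with a positive $\mathcal C^2$ coefficient,
so $u$ is continuous on $(0,\infty)\times(\D\setminus\Sigma)$ by interior
regularity \cite[Chapter~III]{LSU}. We use no other regularity of $u$.

Across a smooth piece of $\Sigma$, the weak formulation expresses the continuity
of $u$ and of the normal component of $\omega R\nabla u$. The hydrodynamic
theorems of \cite{N} are therefore the following special cases.
\begin{itemize}
\item Theorem 1 of \cite{N}: $\Sigma=\emptyset$ and $\omega$ is constant.
\item Theorem 2(a): $\D$ is the cube $(-1,1)^d$, $\Sigma=\{x_1=0\}$, $R$ is
constant, and $\omega$ takes the values $\omega_{\pm1}$ on the two sides. On
$\Sigma$ we get $\omega_1\partial_1^+u=\omega_{-1}\partial_1^-u$.
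\item Theorem 2(b): $\D$ and $\Sigma$ are the same, $\omega$ is constant, and
$R$ takes the values $r_{\pm1}$. On $\Sigma$ we get
$r_1\partial_1^+u=r_{-1}\partial_1^-u$.
\end{itemize}

\medskip\noindent{\bf Remark about the factor $\frac12$.}
The equations in \cite{N} are printed without this factor. With one clock of
rate $r_e$ per edge it must be present, since for constant $\omega$ a ring moves
a dual particle with probability $\frac12$. The printed form is correct if the
generator in \cite{N} is summed over ordered pairs of sites. That doubles the
interior rates and is Theorem~\ref{thm:hydro} with $2R$ in place of $R$. Both
readings are thus covered.

\subsection{Nonequilibrium steady state}

Let $d=1$ and $\D=(0,1)$, so that $\D_L=\{1,\dots,L-1\}$. The $\omega_v$ and
$r_e$ are now arbitrary, subject to the bounds of Section~\ref{sec:model}. With
$\omega_0=\omega_1$ and $\omega_L=\omega_{L-1}$, put
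\[
\psi(j)=\frac{\omega_{j-1}+\omega_j}{r_{\{j-1,j\}}\,\omega_{j-1}\omega_j},
\qquad
\mathcal A^{(L)}(x)=
\frac{\sum_{j=1}^{\lfloor xL\rfloor}\psi(j)}{\sum_{j=1}^L\psi(j)}.
\]
The following is Theorem 3 of \cite{N}.

\begin{theorem}\label{thm:ness}
For all $T(0),T(1)\ge0$ and $x\in(0,1)$, the measures $\mu^{(L)}$ approach local
equilibrium at $x$ with temperature
\[
u^{(L)}(x)=(1-\mathcal A^{(L)}(x))\,T(0)+\mathcal A^{(L)}(x)\,T(1).
\]
\end{theorem}

We also recover the corollary of \cite{N} on steady states in higher dimensions.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:hydro}, the limit
$U(x)=\lim_{t\to\infty}u(t,x)$ exists, and $\mu^{(L)}$ approaches local
equilibrium at $x$ with temperature $U(x)$.
\end{corollary}

\section{Proof of Theorem \ref{thm:hydro}}\label{sec:hydro}

With $m$ and $q$ as in Lemma~\ref{lem:dual}, let
\[
\kappa(t,v,w)=q(t,v,w)-m(t,v)\,m(t,w).
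\]
This function vanishes if $v$ or $w$ is in the bath. For distinct sites it
equals $\mathrm{Cov}(\eta_v(t),\eta_w(t))/(a_va_w)$. Write $\E_v$ and $\PP_v$
for the particle started at $v$. Our main estimate holds for every $d\ge1$ and
does not require \eqref{eq:env}.

\begin{proposition}\label{prop:key}
Let $\eta$ be a signed process with square integrable initial data. For all
$v\in\D_L$, $t\ge0$ and $\tau>0$,
\[
\E\,\eta_v(t+\tau)^2\le C\,\E_v\big[m(t,X_\tau)^2\big]
+C\tau^{-d}\Big(\|\kappa(0)\|_1+L^2\En(m(0))\Big),
\]
where $C$ depends only on $\D$ and $\Lambda$.
\end{proposition}

The first term involves a single particle. To control it we need the convergence
of the mean, which is the classical compactness argument for finite difference
schemes.

\begin{lemma}\label{lem:mean}
Assume \eqref{eq:env}. Let $f:\R^d\to\R$ be continuous, and let $u$ solve
\eqref{eq:pde} with initial and boundary data $f$. Suppose that
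$\partial_tm=A_1m$ and that $m(0,v)-f(v/L)\to0$ uniformly on $\D_L\cup\B_L$.
Extend $m$ by $f(v/L)$ to the rest of $\Z^d$, and put
$m_L(s,y)=m(sL^2,\lfloor Ly\rfloor)$. Then $m_L(s,\cdot)\to u(s,\cdot)$ in
$L^2(\D)$ for every $s\ge0$.
\end{lemma}

\begin{proof}
First let $f\in\mathcal C_c^\infty(\R^d)$ and $m(0,v)=f(v/L)$. Then
$\En(m(0))\le CL^{d-2}$. Let $\nabla^L$ be the vector of forward difference
quotients with step $1/L$. After rescaling, \eqref{eq:energy} gives
\[
\sup_s\|\nabla^Lm_L(s)\|_{L^2(\R^d)}^2
+\int_0^\infty\|\partial_sm_L\|_{L^2(\R^d)}^2\,ds\le C.
\]
The $m_L$ are uniformly bounded and supported in a fixed ball. By the first
bound, a spatial shift by $h$ changes $m_L(s)$ by at most $C(|h|+1/L)$ in $L^2$.
By the second, the maps $s\mapsto m_L(s)\in L^2$ are equicontinuous. By the
Kolmogorov--Riesz and Arzel\`a--Ascoli theorems, every sequence $L\to\infty$ has
a subsequence along which $m_L(s)\to\tilde u(s)$ in $L^2(\R^d)$, locally
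uniformly in $s$. Then $\nabla^Lm_L\to\nabla\tilde u$ and
$\partial_sm_L\to\partial_s\tilde u$ weakly in $L^2$ on bounded time intervals.
We have $\tilde u(0)=f$. Also $\tilde u(s)-f$ lies in $H^1(\R^d)$ and vanishes
a.e.\ outside $\D$, so it lies in $H^1_0(\D)$.

Take $\varphi$ as in \eqref{eq:weak} and put
$\varphi_L(s,y)=\varphi(s,\lfloor Ly\rfloor/L)$. For large $L$, summation by
parts in $\partial_tm=A_1m$ gives
\[
\iint\Big(a_L\,\partial_sm_L\,\varphi_L
+\sum_{i=1}^dc_{L,i}\,\nabla_i^Lm_L\,\nabla_i^L\varphi_L\Big)=0.
\]
Here $a_L(y)=a_v$ and $c_{L,i}(y)=c_{v,v+e_i}$, where $v=\lfloor Ly\rfloor$ and
$e_i$ is the $i$th unit vector. By \eqref{eq:cond} and \eqref{eq:env},
$a_L\to\omega/2$ and $c_{L,i}\to\omega R/4$ boundedly on $\D\setminus\Sigma$,
hence a.e. So $\tilde u$ satisfies \eqref{eq:weak}. By uniqueness, $\tilde u=u$
and the whole family converges.

Finally, $m(t,v)=\E_vm(0,X_t)$. Changing the data by at most $\varepsilon$
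therefore changes $m$, and hence its limit, by at most $\varepsilon$. The
general case follows by approximating $f$ uniformly near $\overline\D$.
\end{proof}

We now prove Theorem~\ref{thm:hydro}, assuming Proposition~\ref{prop:key}. Put
$\theta=u(t,x)$ and $\eta=\xi-\theta\gamma$, with $\gamma(0)$ independent of
$\xi(0)$. By \eqref{eq:reduction}, it is enough to show that
\begin{equation}\label{eq:goal}
\E\,\eta_v(tL^2)^2\to0\qquad\text{whenever }|v-xL|=O(1).
\end{equation}
Fix a small $\varepsilon\in(0,t)$. We apply Proposition~\ref{prop:key} at time
$t'=(t-\varepsilon)L^2$ with $\tau=\varepsilon L^2$. The constants $C$ below do
not depend on $\varepsilon$.

\medskip\noindent{\bf The covariance term.}
The function $\kappa(0)$ is bounded. By \eqref{eq:init}, it tends to zero
uniformly on $\{|w-w'|\ge\rho L\}$ for every $\rho>0$. Hence
$\|\kappa(0)\|_1=o(L^{2d})$. Moreover, $m(0,w)=f(w/L)-\theta+o(1)$ uniformly in
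$w$, and $f$ is uniformly continuous near $\overline\D$. Hence
$\En(m(0))=o(L^d)$. Since $d+2\le2d$,
\[
\tau^{-d}\big(\|\kappa(0)\|_1+L^2\En(m(0))\big)\to0.
\]

\medskip\noindent{\bf The one particle term.}
Put $\delta=\varepsilon^{1/4}$, and take $\varepsilon$ so small that the closed
ball of radius $2\delta$ about $x$ lies in $\D\setminus\Sigma$. Let
$B=\{w\in\Z^d:|w-xL|\le\delta L\}$. From $w\in B$ the particle jumps to
$w\pm e_i$ at rate $r_{\{w,w\pm e_i\}}/2$, and these two rates differ by
$O(1/L)$. So $g(w)=|w-xL|^2$ satisfies $A_1g\le C$ on $B$. Dynkin's formula,
stopped on leaving $B$, gives
\[
\PP_v(X_\tau\notin B)\le\frac{g(v)+C\tau}{(\delta L)^2}
\le C\sqrt\varepsilon+o(1).
\]
Let $\beta(\varepsilon)=\sup_{|y-x|\le2\delta}|u(t-\varepsilon,y)-\theta|$, and
let $\Delta_L(y)=m_L(t-\varepsilon,y)-(u(t-\varepsilon,y)-\theta)$. By
Lemma~\ref{lem:mean}, applied to $f-\theta$, we have $\Delta_L\to0$ in
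$L^2(\D)$. For $w\in B$, averaging over the cell of $w$ gives
\[
m(t',w)^2\le2\beta(\varepsilon)^2
+2L^d\int_{\{\lfloor Ly\rfloor=w\}}\Delta_L^2\,dy.
\]
We also have $|m|\le C$, and $\PP_v(X_\tau=w)\le C\varepsilon^{-d/2}L^{-d}$ for
$w\in B$ by \eqref{eq:nash}. Therefore
\[
\E_v\big[m(t',X_\tau)^2\big]\le C\sqrt\varepsilon+2\beta(\varepsilon)^2
+C\varepsilon^{-d/2}\|\Delta_L\|_{L^2(\D)}^2+o(1).
\]

Combining the two terms, we obtain
\[
\limsup_{L\to\infty}\E\,\eta_v(tL^2)^2
\le C\big(\sqrt\varepsilon+\beta(\varepsilon)^2\big).
\]
Since $u$ is continuous at $(t,x)$, the right side tends to $0$ with
$\varepsilon$. This proves \eqref{eq:goal} and the theorem. \qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Let $(v^e,w^e)$ be the random position of the pair $(v,w)$ after one ring of
$e$. Each coordinate moves as a single particle. Lemma~\ref{lem:dual} therefore
gives $\partial_t\kappa=A_2\kappa+\sigma$, where
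\begin{align*}
\sigma(v,w)&=A_2(m\otimes m)(v,w)-m(w)A_1m(v)-m(v)A_1m(w)\\
&=\sum_er_e\,\E\big[(m(v^e)-m(v))\,(m(w^e)-m(w))\big].
\end{align*}
The term of $e$ vanishes unless both $v$ and $w$ lie in $e$. In that case its
absolute value is at most $r_e$ times the squared increment of $m$ along $e$.
Together with \eqref{eq:energy}, this gives
\[
\|\sigma(s)\|_1\le C\En(m(s))\le C\En(m(0))\qquad\text{for all }s\ge0.
\]

Let $P_t$ be the semigroup of the killed pair. Since $\kappa$ vanishes outside
$\D_L^2$, we have $\kappa(t)=P_t\kappa(0)+\int_0^tP_{t-s}\sigma(s)\,ds$. The
second bound in \eqref{eq:nash} yields
\begin{equation}\label{eq:l1}
\|\kappa(t)\|_1\le C\big(\|\kappa(0)\|_1+L^2\En(m(0))\big).
\end{equation}

Now start both particles at $v$. By Lemma~\ref{lem:dual},
\[
\frac{\E\,\eta_v(t+\tau)^2}{\pi(v,v)}=\E\,q(t,X_\tau,Y_\tau)
=\E\big[m(t,X_\tau)\,m(t,Y_\tau)\big]+(P_\tau\kappa(t))(v,v).
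\]
The variables $X_\tau$ and $Y_\tau$ have the same law, so the first term is at
most $\E_v[m(t,X_\tau)^2]$ by Cauchy--Schwarz. By the first bound in
\eqref{eq:nash} with $n=2d$, the second is at most
$C\tau^{-d}\|\kappa(t)\|_1$. Inserting \eqref{eq:l1} completes the proof. \qed

\section{Proof of Theorem \ref{thm:ness} and Corollary \ref{cor}}
\label{sec:ness}

\begin{proof}[Proof of Theorem \ref{thm:ness}]
The solution of $A_1h=0$ with boundary values $T(0)$ and $T(1)$ is
\[
h(v)=T(0)+(T(1)-T(0))\,
\frac{\sum_{j=1}^v1/c_{j-1,j}}{\sum_{j=1}^L1/c_{j-1,j}}.
\]
Its increments are $O(1/L)$. By \eqref{eq:cond}, $1/c_{j-1,j}$ equals $2\psi(j)$
for $1<j<L$ and $\psi(j)$ for $j=1,L$. With $\theta=u^{(L)}(x)$, it follows that
$h(v)-\theta=O(1/L)$ for $v\in\langle xL\rangle+S$.

Start from $\xi_w(0)=h(w)\gamma_w(0)$ and put $\eta=\xi-\theta\gamma$. Then
$m=h-\theta$ at all times, and $\En(m)\le C/L$. Also $\kappa(0)=0$, because
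$\E\,\gamma_w\gamma_{w'}=\pi(w,w')$. Since $A_1m=0$, we have
$A_1(m^2)\le C/L^2$, and so
\[
\E_v\big[m(X_\tau)^2\big]\le m(v)^2+C\tau/L^2.
\]
Proposition~\ref{prop:key} with $\tau=L^{3/2}$ now gives, for all $t\ge0$ and
$v\in\langle xL\rangle+S$,
\[
\E\,\eta_v(t+\tau)^2\le C\Big(\frac{1+\tau}{L^2}+\frac L\tau\Big)\le CL^{-1/2}.
\]
Apply \eqref{eq:reduction} and let $t\to\infty$ with $L$ fixed. By
Proposition~\ref{prop:inv}, the marginal of $\mu^{(L)}$ on
$\langle xL\rangle+S$ is within distance $CL^{-1/6}$ of the required product
measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\xi_w(0)=f(w/L)\gamma_w(0)$, which satisfies the assumptions of
Theorem~\ref{thm:hydro}. Let $\xi'$ be a stationary process with the same noise.
The domination in the proof of Proposition~\ref{prop:inv} gives
$\E\,\xi'_w\le C$. By \eqref{eq:forget} and \eqref{eq:goal}, for
$v\in\langle xL\rangle+S$,
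\[
\limsup_{L\to\infty}\E\big|\xi'_v(tL^2)-u(t,x)\gamma_v(tL^2)\big|\le Ce^{-ct},
\]
with $C$ and $c$ independent of $t$. The laws of $\xi'(t)$ and $\gamma(t)$ do
not depend on $t$. Comparing means shows that
$|u(t,x)-u(s,x)|\le C(e^{-ct}+e^{-cs})$, so $U(x)$ exists. We may then replace
$u(t,x)$ by $U(x)$ in the display. Markov's inequality bounds the upper limit of
the L\'evy--Prokhorov distance by $Ce^{-ct/2}$, and $t$ is arbitrary.
\end{proof}

\end{document}
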